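\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\W}{\mathcal W}
\newcommand{\PV}{\mathfrak V}
\newcommand{\tD}{\widetilde\Delta}

\title[Path testing under optimal kernel conditions]
{Path Testing for Critical Nonlinear Potentials:\\
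Optimal Kernel Conditions and Constrained Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Long and Zou showed that critical Maz'ya--$\Phi$ inequalities are decided by
finite vector mass paths when the kernel is of convolution type, pointwise
bounded on convex shells, and Dini continuous in $L^1$. We prove this criterion
for every $1<p<\infty$ under three integral conditions: an $L^p$ bound on
shells, H\"ormander's condition for $|K|^{p-1}K$, and a bound on the interaction
of distinct poles. The theorem holds on quasi-metric spaces and allows unbounded
non-convolution kernels, singular targets, nonhomogeneous nonlinearities, and
constrained sources. For convolution kernels with the shell bound, the other two
conditions are also necessary: they hold exactly when path testing is valid for
$K$ together with its modulus and its radial mean. The pole condition is
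automatic for homogeneous kernels, but cannot be omitted in general.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background and the role of kernel regularity}

Let $1<p<\infty$, and let $K\ne0$ be homogeneous of degree $-d/p$ on $\R^d$.
Every dyadic annulus carries the same amount of $|K|^p$, so convolution with $K$
does not map $L^1$ to $L^p$. For the gradient of the Newtonian kernel,
Maz'ya~\cite{Mazya} conjectured that
\begin{equation}\label{eq:mazya}
 \left|\int_{\R^d}\Phi(K*f)\dd x\right|\le C\|f\|_1^p
 \qquad\Bigl(f\in C_c^\infty,\ \int f=0\Bigr)
\end{equation}
whenever $\Phi$ is locally Lipschitz and $p$-homogeneous and the annular
contributions of a point mass vanish. Stolyarov~\cite{StWhole} proved this for
all kernels with Lipschitz angular part. The most general criterion known to us
is due to Long and Zou~\cite[Theorem~1.3]{LZ}. It allows vector sources,
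anisotropic shells, and nonlinearities depending on position, and it replaces
annular cancellation by a test on mass paths. Their kernels obey a pointwise
critical bound and share one Dini modulus across all shells.

We ask which kernels admit such a criterion. The function $\Phi(K)$ scales like
the kernel of a singular integral. This suggests imposing H\"ormander's
condition~\cite{Hormander} on $|K|^{p-1}K$ and dropping all pointwise bounds.
We show that this suffices for homogeneous kernels. General kernels need one
further condition, and the two conditions together are necessary in the sense of
Theorem~\ref{thm:necessity}.

Vectors carry the Euclidean norm and matrices the operator norm, and
homogeneity always means positive homogeneity. Put $p'=p/(p-1)$ and
\[
 \Theta(u,w):=|u-w|\,(|u|+|w|)^{p-1},\qquad
 \Delta(a,b):=ab\,(a+b)^{p-2}\quad(a,b\ge0),
\]
with $\Delta(0,b)=0$ for $0\le b\le\infty$ and $\Delta(a,\infty)=\infty$ for
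$a>0$. Note that $\Theta(u,w)\asymp_p\bigl||u|^{p-1}u-|w|^{p-1}w\bigr|$.

\subsection{Rough homogeneous kernels and invariant constraints}
\label{sec:intro-hom}

Let $T_t=\exp((\log t)\Lambda)$, where the real $d\times d$ matrix $\Lambda$
satisfies $\Lambda x\cdot x\ge|x|^2$. Every expanding dilation group takes this
form after choosing a Lyapunov inner product and rescaling $\Lambda$. Set
$Q=\operatorname{tr}\Lambda$, and define $\rho$ by $|T_{1/\rho(x)}x|=1$ and
$\rho(0)=0$. In the coordinates $x=T_r\omega$ we have
$\mathrm dx=r^{Q-1}\dd r\dd\sigma_\Lambda(\omega)$, where
$\mathrm d\sigma_\Lambda=(\Lambda\omega\cdot\omega)\dd\sigma$ on
$\mathbb S^{d-1}$; see \cite[proof of Corollary~5.6]{LZ}.

Let $K:\R^d\setminus\{0\}\to\mathcal L(\R^m,\R^\ell)$ be Borel, with
\begin{equation}\label{eq:hom}
 \begin{gathered}
 K(T_tx)=t^{-Q/p}K(x),\qquad K|_{\mathbb S^{d-1}}\in L^p,\\
 \sup_{h\ne0}\int_{\{\rho(x)>2\rho(h)\}}\Theta\bigl(K(x-h),K(x)\bigr)\dd x<\infty.
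 \end{gathered}
\end{equation}
Let $\W$ be a class of finite $\R^m$-valued Borel measures of one of two types.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\W$ consists of the finite measures in a closed subspace of
$\mathcal S'(\R^d;\R^m)$ that is invariant under translations and under $T_t$.
\item $\W=\{\nu:\widehat\nu(\xi)\in\Omega(\xi)\text{ for a.e. }\xi\}$, where
$\Omega$ is a measurable field of subspaces of $\mathbb C^m$ with
$\Omega(T_t^*\xi)=\Omega(\xi)$.
\end{enumerate}
The class of all finite measures is of both types. Write
$V:=\{v\in\R^m:v\delta_0\in\W\}$, and let $\|\nu\|$ denote total variation.

\begin{theorem}\label{thm:hom}
Assume \eqref{eq:hom}, and let $\Phi:\R^\ell\to\R$ be $p$-homogeneous and
locally Lipschitz. The following statements are equivalent.
\begin{enumerate}
\item There is $C$ such that $\int\Phi(K*\nu)\dd x\le C\|\nu\|^p$ for every
$\nu\in\W$ with $\Phi(K*\nu)\in L^1$.
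\item Such a bound holds for all mean-zero $f\in\W\cap C_c^\infty$. For these
sources the integral always converges absolutely.
\item $\int_{\mathbb S^{d-1}}\Phi(K(\omega)v)\dd\sigma_\Lambda(\omega)\le0$ for
every $v\in V$.
\end{enumerate}
In particular, \eqref{eq:mazya} holds on $\W$ if and only if all the integrals
in \textup{(iii)} vanish. If $V=\{0\}$, then $\|K*\nu\|_p\le C\|\nu\|$ for every
$\nu\in\W$.
\end{theorem}

For isotropic dilations, the last condition in \eqref{eq:hom} holds when the
angular part of $|K|^{p-1}K$ is $L^1$-Dini~\cite{CWZ}. For example, the unbounded
angular part $|\omega_1|^{-\gamma}\sgn\omega_1$ is admissible for every
$0<\gamma<1/p$.

\subsection{The general framework and its optimality}\label{sec:intro-general}

Let $(X,\lambda)$ be a $\sigma$-finite measure space. Let
$\rho:X\times X\to[0,\infty)$ be measurable and symmetric, vanish exactly on the
diagonal, and satisfy $\rho(x,z)\le2^k\max\{\rho(x,y),\rho(y,z)\}$ for an integer
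$k\ge1$. Define balls and shells by
\[
 B_n(a):=\{x:\rho(x,a)<2^{-n}\},\qquad E_n(a):=B_n(a)\setminus B_{n+1}(a)
 \qquad(n\in\Z).
\]
We assume that countably many balls of each radius cover $X$. We also assume
that there are $C_*\ge1$, $\varepsilon>0$, and, for all $a\in X$ and $t\in\Z$, a
probability measure $\eta_t^a$ on $B_t(a)\setminus B_{t+k}(a)$ with
\begin{equation}\label{eq:thick}
 \eta_t^a(B_n(y))\le C_*2^{-\varepsilon(n-t)}\qquad(y\in X,\ n\in\Z).
\end{equation}
These measures are used only to construct test sources. No doubling condition
is imposed.

For $y\ne z$, let $n(y,z)$ be the integer with $z\in E_{n(y,z)}(y)$, and put
$n(y,y)=\infty$. Set
\[
 F_{yz}:=B_{n(y,z)+k+1}(y)\quad(y\ne z),\qquad F_{yy}:=\varnothing.
\]
Thus $F_{yz}$ is a ball about $y$ of radius comparable to $\rho(y,z)$ that stays
away from $z$. Let $K:X\times X\to\mathcal L(\R^m,\R^\ell)$ be measurable and
zero on the diagonal. Write $K_y=K(\cdot,y)$ and $K\nu=\int K_y\dd\nu(y)$. Our
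kernel hypotheses are that, for all $n,y,z$ and every probability measure $\tau$,
\begin{gather}
 \int_{E_n(y)}|K_y|^p\dd\lambda\le A,\tag{S}\label{S}\\
 \int_{X\setminus(F_{yz}\cup F_{zy})}\Theta(K_y,K_z)\dd\lambda\le A,\tag{H}\label{H}\\
 \int_X\Delta\Bigl(|K_y|,\int\one_{F_{zy}}|K_z|\dd\tau(z)\Bigr)\dd\lambda\le A.
 \tag{N}\label{N}
\end{gather}
Condition \eqref{S} is the critical size bound, and \eqref{H} is H\"ormander's
condition for $|K|^{p-1}K$. Condition \eqref{N} prevents $K_y$ from concentrating
at the poles of other sources. Lemma~\ref{lem:criteria} gives simple ways to
verify \eqref{H} and \eqref{N}.

The nonlinearity is a measurable function $\Psi:X\times\R^\ell\to\R$ with
\begin{equation}\label{eq:psi}
 \Psi(x,0)=0,\qquad|\Psi(x,u)-\Psi(x,w)|\le L_\Psi\,\Theta(u,w),
\end{equation}
where $L_\Psi<\infty$ is the best constant. This holds if $\Psi(x,\cdot)$ is
$p$-homogeneous with uniformly bounded Lipschitz norm on the sphere, but
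homogeneity is not required.

Let $V\subset\R^m$ be a subspace. We call a class $\W$ of finite $\R^m$-valued
measures \emph{$V$-constrained} if it contains all finite sums
$\sum_tc_t\eta_t^a$ with $c_t\in V$ and $\sum_tc_t=0$, and if
\begin{equation}\label{eq:constraint}
 \dist\bigl(\nu(B_n(y)),V\bigr)\le C_*\sum_{j\in\Z}2^{-\varepsilon|j-n|}\,|\nu|(E_j(y))
 \qquad(\nu\in\W,\ y\in X,\ n\in\Z).
\end{equation}
For $V=\R^m$, \eqref{eq:constraint} is no restriction. Following \cite{LZ}, put
\[
 q_{n,a}(v):=\int_{E_n(a)}\Psi\bigl(x,K(x,a)v\bigr)\dd\lambda(x).
\]
Let $\PV_\Psi^+$ and $C_\Psi^+$ be the least constants in $[0,\infty]$ such that
\begin{equation}\label{eq:constants}
 \sum_nq_{n,a}(v_n)\le\PV_\Psi^+\Bigl(\sum_n|v_{n+1}-v_n|\Bigr)^p,
 \qquad
 \int_X\Psi(x,K\nu)\dd\lambda\le C_\Psi^+\|\nu\|^p.
\end{equation}
The first inequality ranges over $a\in X$ and finitely supported sequences
$(v_n)$ in $V$. The second ranges over $\nu\in\W$ with
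$\Psi(\cdot,K\nu)\in L^1(\lambda)$. The constants for the same inequalities with
absolute values are $\PV_\Psi=\max_\pm\PV_{\pm\Psi}^+$ and
$C_\Psi=\max_\pm C_{\pm\Psi}^+$.

\begin{theorem}\label{thm:main}
Assume \eqref{S}, \eqref{H}, \eqref{N} and \eqref{eq:psi}, and let $\W$ be
$V$-constrained.
\begin{enumerate}
\item For every finite measure $\nu$, the integral $K\nu$ converges absolutely
$\lambda$-a.e. Suppose that $\nu$ is concentrated on a ball and $K\nu$ is
$p$-integrable on every ball, and fix any $a\in X$. Then
$\Psi(\cdot,K\nu)\in L^1(\lambda)$ if and only if
\[
 \int_{X\setminus B_0(a)}\bigl|\Psi\bigl(x,K(x,a)\nu(X)\bigr)\bigr|\dd\lambda<\infty.
\]
In particular this holds when $\nu(X)=0$.
\item With $C$ depending only on $p,k,C_*,\varepsilon$,
\begin{equation}\label{eq:main}
 \PV_\Psi^+-CAL_\Psi\le C_\Psi^+\le2^pp'\,\PV_\Psi^++CAL_\Psi.
\end{equation}
The same bounds relate $\PV_\Psi$ and $C_\Psi$. Hence $C_\Psi<\infty$ if and only
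if $\PV_\Psi<\infty$.
\item If $V=\{0\}$, then $\|K\nu\|_{L^p(\lambda)}^p\le CA\|\nu\|^p$ for every
$\nu\in\W$.
\end{enumerate}
\end{theorem}

For the converse, return to $\R^d$ with Lebesgue measure and the metric
$\rho(x-y)$ of Section~\ref{sec:intro-hom}. For a convolution kernel
$K:\R^d\to\R^\ell$, define its radial mean by
\[
 K^*:=\sum_{n\in\Z}\Bigl(\frac1{|E_n(0)|}\int_{E_n(0)}|K|^p\dd x\Bigr)^{1/p}\one_{E_n(0)}.
\]
Let $(K,|K|,K^*)$ act on each component of an $\R^2$-valued source. Call a
nonlinearity for this kernel \emph{split} if it is $p$-homogeneous, satisfies
\eqref{eq:psi}, and has the form $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ involves only
the $(K,|K|)$ coordinates and $\Psi_2$ only the $K^*$ coordinates.

\begin{theorem}\label{thm:necessity}
Let $K:\R^d\to\R^\ell$ be a Borel convolution kernel satisfying \eqref{S}. The
following statements are equivalent.
\begin{enumerate}
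\item For every split $\Psi$ with $\PV_\Psi<\infty$ (for $V=\R^2$), there is $C$
such that
\[
 \left|\int_{\R^d}\bigl[\Psi_1(x,K*f,|K|*f)+\Psi_2(x,K^**f)\bigr]\dd x\right|\le C\|f\|_1^p
\]
for all mean-zero $f\in C_c^\infty(\R^d;\R^2)$, the integral converging absolutely.
\item $K$ satisfies \eqref{H} and \eqref{N} with some finite constant.
\end{enumerate}
\end{theorem}

Some auxiliary kernel is unavoidable in such a converse. If $K\ne0$ is scalar,
nonnegative and homogeneous, then a $p$-homogeneous nonlinearity with finite path
constant for $K$ alone vanishes almost everywhere, however rough $K$ is, by the
argument of \cite[Remark~5.5]{LZ}. We do not claim a converse for non-convolution
kernels.

\subsection{Proof strategy and organization of the paper}

The proofs in \cite{StWhole,LZ} cut the kernel into shells, estimate each shell,
and then control the interaction between shells. We leave the kernel whole. At
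each point $x$ we distribute $\Psi(x,K\nu(x))$ among the sources $y$ in proportion
to $|K(x,y)|$. The share of $y$ is compared with the response to the mass near
$y$, collapsed to one atom. The Lipschitz bound for $(u,S)\mapsto\Psi(x,u)/S$
controls the difference, and no pointwise information on $K$ is needed.

Section~\ref{sec:comparison} proves this comparison, and Section~\ref{sec:paths}
derives Theorem~\ref{thm:main}. Section~\ref{sec:kernels} verifies the hypotheses
for several kernel classes. Section~\ref{sec:constraints} treats constraints and
proves Theorem~\ref{thm:hom}. Section~\ref{sec:sharp} proves
Theorem~\ref{thm:necessity} and shows that \eqref{S} and \eqref{H} alone are not
enough.

\subsection{Relation to previous work}

The path functional, normalization by masses of source-centered balls, and
realization of paths by telescoping sources come from Long and Zou~\cite{LZ}.
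Theorem~\ref{thm:main} contains the classification in their Theorem~1.3, with
constants independent of $d,m,\ell$ (Section~\ref{sec:convex}). The Lipschitz
assumption on $\Psi$ remains, since \cite[Proposition~7.2]{LZ} shows that H\"older
continuity is insufficient. Earlier criteria on domains are in
\cite{StDomains,LZCumulative}, and Lipschitz operator-valued kernels were treated
in \cite[Theorem~4.1]{Dai}. The last paper also pairs a kernel with the Riesz
kernel to produce a canceling nonlinearity, a device that we adapt in
Section~\ref{sec:sharp}. The function $\Delta$ is comparable to the interaction
functions of \cite{StWhole,LZ}. For positive sources, the Riesz kernel and
$\Psi=|u|^p$, Proposition~\ref{prop:comparison} is an analogue of Wolff's
inequality~\cite{HW} with an additive error.

For Riesz potentials and $V=\{0\}$, case (I) of Theorem~\ref{thm:hom} is
Stolyarov's theorem \cite{StHLS,StAniso}, which extends Van Schaftingen's
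criterion~\cite{VS}. Stolyarov also obtains an $L^{p,1}$ bound, which we do not
recover. For smooth kernels and diagonal dilations, that bound can be combined
with \cite{LZ} to give case (I) for general $V$. Those results do not cover the
unbounded kernels in \eqref{eq:hom} or the measurable constraints (II). Estimating
the mass of a ball by a test function that annihilates the source is an idea from
the theory of canceling operators \cite{VS,BVS}.

\section{Kernel-weighted normalization}\label{sec:comparison}

In this section and the next, \eqref{S}, \eqref{H} and \eqref{N} are in force, and
implicit constants depend only on $p,k,C_*,\varepsilon$.

\subsection{Elementary and two-point estimates}

The function $\Delta$ is symmetric, $p$-homogeneous and nondecreasing in each
variable. By comparing $b$ with $c$, and then $a$ with $b$, we get
\begin{equation}\label{eq:delta}
 \Delta(a,b+c)\le2^p\bigl(\Delta(a,b)+\Delta(a,c)\bigr),\qquad
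 a^{p-1}b\le2\Delta(a,b)+b^p.
\end{equation}
Put $\tD(a,b)=a^{p-1}b$ if $p<2$, and $\tD(a,b)=a^{p-1}b+ab^{p-1}$ if $p\ge2$.
Then $\Delta\lesssim\tD$ and $\tD(|u|,|u-w|)\le2\Theta(u,w)$ for all $p$, while
$\tD\le2\Delta$ for $p\ge2$. Since $\tD$ is convex in its second variable, Jensen's
inequality gives, for nonnegative $g,W_z$ and a probability measure $\tau$,
\begin{equation}\label{eq:jensen}
 \int\Delta\Bigl(g,\int W_z\dd\tau(z)\Bigr)\dd\lambda
 \lesssim\sup_z\int\tD(g,W_z)\dd\lambda.
\end{equation}

The quasi-triangle inequality implies $n(x,z)\ge\min\{n(x,y),n(y,z)\}-k$. Applying
this twice shows that
\begin{equation}\label{eq:geometry}
 |n(x,y)-n(y,z)|\le k\qquad(x\in F_{zy}).
\end{equation}
In particular $F_{yz}\cap F_{zy}=\varnothing$ and
$\int_{F_{zy}}|K_y|^p\dd\lambda\le(2k+1)A$. Define
\[
 e_{yz}:=|K_z-K_y|\,\one_{X\setminus(F_{yz}\cup F_{zy})}+|K_y|\,\one_{F_{zy}}.
\]
Then
\begin{equation}\label{eq:twopoint}
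 \int_X\tD(|K_y|,e_{yz})\dd\lambda+\int_{F_{yz}}\tD(|K_y|,|K_z|)\dd\lambda\lesssim A.
\end{equation}
Indeed, the first integral is controlled by \eqref{H} and the preceding bound on
$F_{zy}$. For the second, \eqref{N} with center $z$ and $\tau=\delta_y$ gives
$\int_{F_{yz}}\Delta(|K_y|,|K_z|)\dd\lambda\le A$. This suffices for $p\ge2$. For
$p<2$ we also use \eqref{eq:delta} and $\int_{F_{yz}}|K_z|^p\dd\lambda\lesssim A$.

\subsection{Comparison with point masses}

Fix a finite measure $\nu\ne0$, and put
\[
 \mu=|\nu|,\qquad M=\|\nu\|,\qquad b_n(y)=\mu(B_n(y)),\qquad w_n(y)=\nu(B_n(y)).
\]
For $\mu$-a.e.\ $y$, all $b_n(y)$ are positive. To see this, cover $X$ by countably
many balls $B_{n+k}(a)$; any of them containing a point with $b_n(y)=0$ is
$\mu$-null. We discard the exceptional points $y$. Define
\[
 S(x):=\int|K(x,y)|\dd\mu(y),\qquad
 G(x,y):=\frac{\Psi\bigl(x,K(x,y)w_{n-k}(y)\bigr)}{b_{n-k}(y)}\quad(x\in E_n(y)),
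\]
and $G(y,y)=0$.

\begin{proposition}\label{prop:comparison}
The function $S$ is finite $\lambda$-a.e., and
\begin{equation}\label{eq:comparison}
 \iint\left|\frac{|K(x,y)|}{S(x)}\,\Psi\bigl(x,K\nu(x)\bigr)-G(x,y)\right|
 \dd\mu(y)\dd\lambda(x)\lesssim AL_\Psi M^p,
\end{equation}
where the first term is read as zero when $S(x)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: The linear error.}
For $x\ne y$ write
\[
 P=B_{n(x,y)-k}(y),\quad b=\mu(P),\quad h=|K(x,y)|,\quad S_y=hb,\quad
 U_y=K(x,y)\nu(P).
\]
By the definitions, $z\in P$ if and only if $x\notin F_{yz}$. Introduce the following
functions of $(x,y)$:
\[
 \delta_0=\int e_{yz}\dd\mu(z),\qquad
 \delta_+=\int\one_{F_{yz}}|K_z|\dd\mu(z),\qquad
 \delta_-=\int\one_{F_{zy}}|K_z|\dd\mu(z).
\]
Their sum $\delta$ satisfies
\begin{equation}\label{eq:linear}
 \int\bigl|K(x,z)-\one_P(z)K(x,y)\bigr|\dd\mu(z)\le\delta.
\end{equation}
Take $\tau=\mu/M$. Apply \eqref{eq:jensen} and \eqref{eq:twopoint} to $\delta_0$ and
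$\delta_+$, and \eqref{N} to $\delta_-$. By \eqref{eq:delta}, for each $y$,
\begin{equation}\label{eq:crude}
 \int\Delta(h,\delta/M)\dd\lambda(x)\lesssim A.
\end{equation}
Since $S\le S_y+\delta$, the set $\{S=\infty,\ K_y\ne0\}$ is $\lambda$-null for each
$y$. By Tonelli's theorem, for almost every $x$ with $S(x)=\infty$ we would have
$K(x,y)=0$ for $\mu$-a.e.\ $y$, which is absurd. Hence $S<\infty$ almost everywhere.

\smallskip
\emph{Step 2: The nonlinear error.}
Only pairs with $0<S<\infty$ and $h>0$ contribute to \eqref{eq:comparison}. If
$|u|\le r$, $|u'|\le r'$ and $0<r'\le r$, then \eqref{eq:psi} gives
\[
 \left|\frac{\Psi(x,u)}r-\frac{\Psi(x,u')}{r'}\right|
 \le L_\Psi\frac{(2r)^{p-1}|u-u'|+(r')^{p-1}(r-r')}r
 \lesssim L_\Psi r^{p-2}\bigl(|u-u'|+r-r'\bigr).
\]
We have $|K\nu|\le S$ and $|U_y|\le S_y$. By \eqref{eq:linear}, both $|K\nu-U_y|$ and
$|S-S_y|$ are at most $\delta$. Since $G=h\,\Psi(x,U_y)/S_y$, it remains to prove
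\begin{equation}\label{eq:target}
 \iint h\max(S,S_y)^{p-2}\,\delta\dd\mu(y)\dd\lambda(x)\lesssim AM^p.
\end{equation}
For $p\ge2$, the integrand is at most
$h\delta(Mh+\delta)^{p-2}=M^{p-1}\Delta(h,\delta/M)$, and \eqref{eq:crude} finishes
the proof. From now on let $p<2$.

\smallskip
\emph{Step 3: Exchanging the two sources.}
The integrand in \eqref{eq:target} is at most
$hS_y^{p-2}\delta_0+hS^{p-2}(\delta_++\delta_-)$. For fixed $x$, interchanging $y$ and
$z$ gives $\int h\delta_+\dd\mu(y)=\int h\delta_-\dd\mu(y)$. As $S$ does not depend on
$y$, we may replace $\delta_+$ by $\delta_-$. We claim that
\begin{equation}\label{eq:exchange}
 hS^{p-2}\delta_-\le3\,\frac{\Delta(S_y,\delta_-)}b+2hS_y^{p-2}\delta_0.
\end{equation}
If $S_y\le2S$, then $S_y+\delta_-\le3S$, and the first term suffices. Suppose that
$S_y>2S$. For $z\in P$ we have $h\le e_{yz}(x)+|K(x,z)|$, so $S_y\le\delta_0+S$ and
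$S_y\le2\delta_0$. Therefore
$S^{p-2}\delta_-\le S^{p-1}\le S_y^{p-1}\le2S_y^{p-2}\delta_0$. This proves
\eqref{eq:exchange}.

\smallskip
\emph{Step 4: Summation over masses.}
Fix $y$ and abbreviate $b_j=b_j(y)$. We show that both terms on the right of
\eqref{eq:exchange} have $\lambda$-integral $O(AM^{p-1})$. If $e_{yz}(x)\ne0$, then
$z\in P\setminus\{y\}$, so $b\ge b_{n(y,z)}$. By \eqref{eq:twopoint},
\[
 \int h^{p-1}b^{p-2}\delta_0\dd\lambda
 \lesssim A\sum_jb_j^{p-2}(b_j-b_{j+1})\le A\int_0^Mt^{p-2}\dd t\lesssim AM^{p-1}.
\]
For $i\ge0$, let $X_i=\{x\ne y:2^{-i-1}M<b\le2^{-i}M\}$. If $X_i\ne\varnothing$, let
$Y_i$ be the union of the balls $B_j(y)$ with $b_j\le2^{-i}M$. These balls are nested,
so $0<\mu(Y_i)\le2^{-i}M$. Put $\tau_i=\mu|_{Y_i}/\mu(Y_i)$. If $x\in X_i\cap F_{zy}$,
then $x\notin F_{yz}$, and hence $z\in P\subset Y_i$. Thus, on $X_i$,
\[
 \frac{\Delta(S_y,\delta_-)}b\le2\,(2^{-i}M)^{p-1}
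 \Delta\Bigl(|K_y|,\int\one_{F_{zy}}|K_z|\dd\tau_i(z)\Bigr).
\]
Apply \eqref{N} and sum over $i$. Integrating both estimates against $\mu$ proves
\eqref{eq:target}.
\end{proof}

\section{Mass paths and proof of the general classification}\label{sec:paths}

\subsection{Projection onto the permitted masses}

We keep the notation $b_n,w_n,M$.

\begin{lemma}\label{lem:projection}
If $\nu$ satisfies \eqref{eq:constraint}, then for $\mu$-a.e.\ $y$,
\[
 \sum_{n\in\Z}b_n(y)^{p-2}\dist(w_n(y),V)\lesssim M^{p-1}.
\]
\end{lemma}

\begin{proof}
Put $I_i=\{n:2^{-i-1}M<b_n\le2^{-i}M\}$ for $i\ge0$. Summing \eqref{eq:constraint}
gives $\sum_{n\in I_0}\dist(w_n,V)\lesssim M$. If $i\ge1$ and $I_i$ is nonempty, it
has a least element $n_i$, because $b_n\to M$ as $n\to-\infty$. For $n\in I_i$,
split the sum in \eqref{eq:constraint} at $n_i$ and use $|w_n|\le b_n$ to get
\[
 \dist(w_n,V)\le C_*\sum_{j\ge n_i}2^{-\varepsilon|j-n|}(b_j-b_{j+1})
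 +M\min\bigl\{2^{-i},C_*2^{-\varepsilon(n-n_i)}\bigr\}.
\]
The sum over $n\in I_i$ is $O((1+i)2^{-i}M)$. Since
$b_n^{p-2}\asymp(2^{-i}M)^{p-2}$ on $I_i$ and $\sum_i(1+i)2^{-i(p-1)}<\infty$, the
lemma follows.
\end{proof}

\subsection{Realization of paths}

If $z\in B_t(a)$, then $F_{az}\cup F_{za}\subset B_{t-k}(a)$. Hence, for a probability
measure $\tau$ on $B_t(a)$, condition \eqref{H} and Jensen's inequality give
\begin{equation}\label{eq:far}
 \int_{X\setminus B_{t-k}(a)}\bigl(R^p+|K_a|^{p-1}R\bigr)\dd\lambda\le2A,
 \qquad R:=\int|K_z-K_a|\dd\tau(z).
\end{equation}
We also use the following consequence of \eqref{eq:psi}:
\begin{equation}\label{eq:increment}
 |\Psi(x,u+r)-\Psi(x,u)|\lesssim L_\Psi\bigl(|u|^{p-1}|r|+|r|^p\bigr).
\end{equation}

\begin{lemma}\label{lem:realization}
Let $(v_n)$ be finitely supported. Put $c_t=v_t-v_{t+1}$, $D=\sum_t|c_t|$ and
$\nu=\sum_tc_t\eta_t^a$. Then $\|\nu\|\le D$, $\Psi(\cdot,K\nu)\in L^1(\lambda)$, and
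\[
 \left|\int\Psi(x,K\nu)\dd\lambda-\sum_nq_{n,a}(v_n)\right|\lesssim AL_\Psi D^p.
\]
\end{lemma}

\begin{proof}
Let $U=\sum_n\one_{E_n(a)}K_av_n$. Then $|U|\le D|K_a|$, and $\Psi(\cdot,U)$ is
integrable with integral $\sum_nq_{n,a}(v_n)$. Since $v_n=\sum_{t\ge n}c_t$,
\[
 K\nu-U=\sum_tR_tc_t,\qquad
 R_t:=\int K_z\dd\eta_t^a(z)-\one_{X\setminus B_{t+1}(a)}K_a.
\]
By \eqref{eq:increment} and Minkowski's inequality, it suffices to show that
\[
 \int_X\bigl(|R_t|^p+|K_a|^{p-1}|R_t|\bigr)\dd\lambda\lesssim A.
\]
Outside $B:=B_{t-k}(a)$ this follows from \eqref{eq:far}. On $B$, the second term of
$R_t$ occupies $k+1$ shells and is controlled by \eqref{S}. The first term is at most
$Z:=\int|K_z|\dd\eta_t^a(z)$ in norm.

The scalar kernel $|K|$ satisfies our hypotheses with the same $A$. Apply
Proposition~\ref{prop:comparison} to it, with source $\eta_t^a$ and nonlinearity
$\one_B(x)|u|^p$. For $x\in B$ and $y\in B_t(a)$ we have $n(x,y)\ge t-2k$, so
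\eqref{eq:thick} gives
\[
 \int_BZ^p\dd\lambda\lesssim A+A\sup_y\sum_{n\ge t-2k}\eta_t^a(B_{n-k}(y))^{p-1}\lesssim A.
\]
The ball $B'=B_{t+2k}(a)$ lies in $F_{az}$ for $\eta_t^a$-a.e.\ $z$. Hence
$\int_{B'}|K_a|^{p-1}Z\dd\lambda\lesssim A$ by \eqref{eq:twopoint}. The set
$B\setminus B'$ consists of $3k$ shells, and there the same bound follows from
H\"older's inequality and \eqref{S}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of \textup{(i)}]
Absolute convergence is part of Proposition~\ref{prop:comparison}. Choose $t$ so that
$\nu$ is concentrated on $B_t(a)$. By \eqref{eq:far} with $\tau=\mu/M$ and by
\eqref{eq:increment}, the difference $\Psi(\cdot,K\nu)-\Psi(\cdot,K_a\nu(X))$ is
integrable outside $B_{t-k}(a)$. On that ball, $\Psi(\cdot,K\nu)$ is integrable by
assumption. By \eqref{S}, adding or removing finitely many shells does not affect the
finiteness of the tail.
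\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
For a path in $V$, the source in Lemma~\ref{lem:realization} belongs to $\W$. This
proves the first inequality in \eqref{eq:main}.

For the second, let $\nu\in\W$ with $\Psi(\cdot,K\nu)\in L^1(\lambda)$. By
Proposition~\ref{prop:comparison}, $G\in L^1(\lambda\otimes\mu)$. Fubini's theorem
then yields
\begin{equation}\label{eq:representation}
 \int\Psi(x,K\nu)\dd\lambda
 =\int\sum_{n\in\Z}\frac{q_{n+k,y}(w_n(y))}{b_n(y)}\dd\mu(y)+O(AL_\Psi M^p),
\end{equation}
and the series converges absolutely for $\mu$-a.e.\ $y$. Let $\Pi$ be the orthogonal
projection onto $V$. By \eqref{S} and \eqref{eq:psi},
\[
 |q_{n+k,y}(w_n)-q_{n+k,y}(\Pi w_n)|\le AL_\Psi(2b_n)^{p-1}\dist(w_n,V).
\]
Lemma~\ref{lem:projection} therefore lets us replace $w_n$ by $\Pi w_n$ in
\eqref{eq:representation}.

Fix $y$ and a finite interval $I\subset\Z$. For $t>0$, the set
$I(t)=\{n\in I:b_n\le t\}$ is an interval. Since $|w_n-w_{n+1}|\le b_n-b_{n+1}$ and
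$|w_n|\le b_n$, the sequence $\one_{I(t)}(n)\Pi w_n$ has variation at most
$2\min(t,M)$. Writing $1/b_n=\int_{b_n}^\infty t^{-2}\dd t$, we obtain
\begin{align*}
 \sum_{n\in I}\frac{q_{n+k,y}(\Pi w_n)}{b_n}
 &=\int_0^\infty\sum_{n\in I(t)}q_{n+k,y}(\Pi w_n)\,\frac{\mathrm dt}{t^2}\\
 &\le2^p\,\PV_\Psi^+\int_0^\infty\min(t,M)^p\,\frac{\mathrm dt}{t^2}
 =2^pp'\,\PV_\Psi^+M^{p-1}.
\end{align*}
Let $I$ exhaust $\Z$ and integrate in $y$. This proves \eqref{eq:main}. Applying it to
$\pm\Psi$ gives the version with absolute values.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Take $\Psi(x,u)=|u|^p$. By \eqref{S} and Lemma~\ref{lem:projection},
\[
 \int G(x,y)\dd\lambda(x)\le A\sum_nb_n^{p-2}|w_n|\lesssim AM^{p-1}.
\]
Integrate in $y$ and apply Proposition~\ref{prop:comparison}.
\end{proof}

\section{Convex shells, singular targets, and measurable coefficients}
\label{sec:kernels}

\subsection{Two criteria}

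\begin{lemma}\label{lem:criteria}
Assume \eqref{S}, and write $s=n(y,z)$ for $y\ne z$.
\begin{enumerate}
\item Suppose that $\int_{X\setminus B_{s-j_0}(y)}\Theta(K_y,K_z)\dd\lambda\le A$ for a
fixed integer $j_0\ge0$ and all $y\ne z$. Then \eqref{H} holds with constant
$C(p,k,j_0)A$.
\item Suppose that $\int_{B_{s+j}(z)}|K_y|^p\dd\lambda\le A\,2^{-\gamma j}$ for a fixed
$\gamma>0$, all $j>k$ and all $y\ne z$. Then \eqref{N} holds with constant
$C(p,\gamma)A$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $B_{s-j_0}(y)\setminus(F_{yz}\cup F_{zy})$, both $n(x,y)$ and $n(x,z)$ lie in
$[s-j_0-k,s+k]$. Thus (i) follows from \eqref{S}. For (ii), H\"older's inequality on
the shells $E_{s+j}(z)$ gives
\[
 \int_{F_{zy}}\tD(|K_y|,|K_z|)\dd\lambda
 \le A\sum_{j>k}\bigl(2^{-\gamma j/p'}+2^{-\gamma j/p}\bigr),
\]
and \eqref{eq:jensen} applies.
\end{proof}

\subsection{The convex-shell kernels of Long and Zou}\label{sec:convex}

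In \cite[Theorem~1.3]{LZ} one has nested symmetric convex bodies
$\mathcal A_n\subset\R^d$ with $\mathcal A_{n+j}\subset C_s2^{-b_*j}\mathcal A_n$ for
$j\ge0$. The kernel is $K(x,y)=\sum_nH_n(x-y)$, where $H_n$ vanishes outside
$\operatorname{int}\mathcal A_n\setminus\operatorname{int}\mathcal A_{n+1}$ and
\[
 \|H_n\|_\infty\le C_0|\mathcal A_n|^{-1/p},\qquad
 \|H_n(\cdot-h)-H_n\|_1\le C_1|\mathcal A_n|^{1/p'}\vartheta(\|h\|_n).
\]
Here $\|\cdot\|_n$ is the norm with unit ball $\mathcal A_n$, and $\vartheta$ is a
bounded nondecreasing Dini modulus.

Choose $k$ with $C_s2^{-b_*k}\le1/2$, and set $\rho(x,y)=2^{-n-1}$ when $x-y$ lies in
the $n$th shell. The inclusion $2\mathcal A_{n+k}\subset\mathcal A_n$ gives the
quasi-triangle inequality and $|\mathcal A_{n+j}|\le2^{1-j/k}|\mathcal A_n|$. Smooth
probability densities bounded by $4/|\mathcal A_t|$ and compactly supported in
$a+(\operatorname{int}\mathcal A_t\setminus\mathcal A_{t+k})$ satisfy \eqref{eq:thick}.

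Condition \eqref{S} is immediate. By \eqref{eq:geometry}, the integral in
Lemma~\ref{lem:criteria}(ii) is at most $C_0^p|\mathcal A_{s+j}|/|\mathcal A_{s+k}|$,
which gives \eqref{N}. Outside $F_{yz}\cup F_{zy}$ only shells with $n\le s+k$ occur.
Whether or not $x-y$ and $x-z$ lie in the same shell, we have there
\[
 \Theta(K_y,K_z)\le2^p\sum_{n\le s+k}\Theta\bigl(H_n(\cdot-y),H_n(\cdot-z)\bigr).
\]
The $n$th term has integral at most $(2C_0)^{p-1}C_1\vartheta(\|y-z\|_n)$. Since
$\|y-z\|_n\le C_s2^{-b_*(s-n)}$ for $n\le s$, the Dini condition gives \eqref{H}. None
of these constants depends on $d,m,\ell$. Theorem~\ref{thm:main} with $V=\R^m$ now
gives the integrability criterion and both comparisons of best constants in
\cite[Theorem~1.3]{LZ}.

\subsection{Non-convolution kernels}

In the next two examples $\rho$ is the Euclidean distance, $k=1$, and the $\eta_t^a$
are translates and dilates of one smooth density.

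\begin{example}[Singular targets]
Let $\beta,\gamma>0$. Suppose that $|K(x,y)|\le|x-y|^{-\beta}$ and
\[
 |K(x,y)-K(x,z)|\le|y-z|^\gamma|x-y|^{-\beta-\gamma}\qquad(|x-y|\ge2|y-z|).
\]
Let $\lambda$ be any Borel measure giving mass at most $r^{\beta p}$ to balls of radius
$r$. Then \eqref{S} holds, summation over shells gives the hypothesis of
Lemma~\ref{lem:criteria}(i), and the integral in Lemma~\ref{lem:criteria}(ii) is
$O(2^{-j\beta p})$. Path testing therefore characterizes the nonlinear trace
inequalities for $\lambda$.
\end{example}

\begin{example}[Measurable coefficients]
Let $d\ge3$ and $p=d/(d-1)$. Let $\mathcal G$ be the fundamental solution of a uniformly
elliptic second-order operator in divergence form with real, symmetric, bounded
measurable coefficients. It is classical \cite{LSW,HK} that
$|\mathcal G(x,y)|\le C|x-y|^{2-d}$ and that, for some $\gamma>0$,
\[
 |\mathcal G(x,y)-\mathcal G(x,z)|\le C|y-z|^\gamma|x-y|^{2-d-\gamma}
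 \qquad(|x-y|\ge2|y-z|).
\]
For $K=\nabla_x\mathcal G$, Caccioppoli's inequality gives
\[
 \int_{E_n(y)}|K_y|^2\le C\,2^{n(d-2)},\qquad
 \int_{E_n(y)}|K_y-K_z|^2\le C\,2^{n(d-2)-2\gamma(s-n)}\quad(n\le s-3).
\]
Since $p<2$, H\"older's inequality yields \eqref{S} and both hypotheses of
Lemma~\ref{lem:criteria}, the second with exponent $d(1-p/2)$. Thus
Theorem~\ref{thm:main} applies to gradients of solutions with measure data, although
$K$ need not be locally bounded off the diagonal.
\end{example}

\section{Homogeneous kernels and constrained sources}\label{sec:constraints}

We now use the setting of Section~\ref{sec:intro-hom}, and constants may depend on the
dilations, the kernel and $\W$. The assumption on $\Lambda$ gives $|T_tx|\le t|x|$ for
$t\le1$. Hence $|x|\le\rho(x)$ if $\rho(x)\le1$, and $|x|\ge\rho(x)$ otherwise. With
$r=\rho(x)+\rho(y)$ we also get $|T_{1/r}(x+y)|\le\rho(x)/r+\rho(y)/r=1$. Thus
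$\rho(x-y)$ is a metric, and we take $k=1$. For $\eta_t^a$ we use translates and dilates
of one smooth density compactly supported in the interior of $E_0(0)$.

\subsection{Annihilating test functions}

\begin{lemma}\label{lem:constraints}
Classes of type \textup{(I)} or \textup{(II)} are $V$-constrained.
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction.}
We construct a Lipschitz matrix-valued function $\varphi$ such that the kernel of
$\varphi(0)$ in $\R^m$ is $V$, $|\varphi(x)|\lesssim(1+|x|)^{-1/5}$, and
\begin{equation}\label{eq:annihilate}
 \int\varphi\bigl(T_t(z-y)\bigr)\dd\nu(z)=0\qquad(\nu\in\W,\ y\in\R^d,\ t>0).
\end{equation}
Given such a function,
\[
 \varphi(0)\nu(B_n(y))
 =\int\bigl[\one_{B_n(y)}(z)\varphi(0)-\varphi(T_{2^n}(z-y))\bigr]\dd\nu(z).
\]
The bracket is $O(2^{-|j-n|/5})$ on $E_j(y)$, and $\dist(v,V)\lesssim|\varphi(0)v|$.
This gives \eqref{eq:constraint}.

\smallskip
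\emph{Step 2: Type \textup{(I)}.}
Let $\mathcal Y$ be the closed subspace, and let $\mathcal Y^\perp\subset\mathcal S$ be
its annihilator. By the Hahn--Banach theorem, $\mathcal Y$ is the annihilator of
$\mathcal Y^\perp$. Hence $\{\theta(0):\theta\in\mathcal Y^\perp\}=V^\perp$. As rows of
$\varphi$, take finitely many elements of $\mathcal Y^\perp$ whose values at $0$ span
$V^\perp$. Invariance gives \eqref{eq:annihilate}. It also gives $v\cdot\theta\equiv0$
for $v\in V$ and $\theta\in\mathcal Y^\perp$, so $v\eta_t^a\in\W$.

\smallskip
\emph{Step 3: Type \textup{(II)}.}
Here $V$ consists of the real vectors that lie in almost every $\Omega(\xi)$, so again
$v\eta_t^a\in\W$ for $v\in V$. Let $\pi(\xi)$ be the orthogonal projection onto
$\Omega(\xi)^\perp$. Choose $0\le\chi\in C_c^\infty$ with $\chi(0)>0$, and put
\[
 \varphi(x)=\int\chi(\xi)e^{-ix\cdot\xi}\pi(\xi)\dd\xi.
\]
This function is bounded and Lipschitz. It satisfies \eqref{eq:annihilate}, because
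$\pi(\xi)\widehat\nu(T_t^*\xi)=0$ almost everywhere. The identity
$\langle\varphi(0)v,v\rangle=\int\chi|\pi v|^2$ and dilation invariance identify the
kernel of $\varphi(0)$ in $\R^m$ with $V$.

It remains to prove decay. For $g\in C_c^1$, the integral
$t^Q\int g(T_t^*\xi)\pi(\xi)\dd\xi$ does not depend on $t$. Differentiation at $t=1$
gives $\int(Qg+\Lambda^*\xi\cdot\nabla g)\pi\dd\xi=0$. Let $|x|\ge1$, and put
$u=\Lambda x\cdot\xi$, $r=|x|^{3/5}$ and $g=\chi e^{-ix\cdot\xi}/(r-iu)$. On the support
of $\chi$,
\[
 Qg+\Lambda^*\xi\cdot\nabla g
 =\chi e^{-ix\cdot\xi}\Bigl(1-\frac r{r-iu}\Bigr)+O\Bigl(\frac1r+\frac{|x|}{r^2}\Bigr).
\]
Since $r/|r-iu|\le(r/|u|)^{1/2}$ and $\int\chi|u|^{-1/2}\dd\xi\lesssim|x|^{-1/2}$, we
conclude that $|\varphi(x)|\lesssim|x|^{-1/5}$.
\end{proof}

\subsection{Cancellation criteria}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
In polar coordinates, $\int_{\{r<\rho<R\}}|K|^p$ is a constant multiple of $\log(R/r)$.
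This gives \eqref{S}, and \eqref{H} follows from \eqref{eq:hom} and
Lemma~\ref{lem:criteria}(i). On $B_{s+j}(z)$ we have $|\rho(x-y)-\rho(z-y)|<2^{-s-j}$,
while $\rho(z-y)\ge2^{-s-1}$. Hence $\int_{B_{s+j}(z)}|K_y|^p\lesssim2^{-j}$ for $j\ge2$,
and Lemma~\ref{lem:criteria}(ii) gives \eqref{N}.

By Lemma~\ref{lem:constraints}, Theorem~\ref{thm:main} applies both to $\W$ and to the
class of its mean-zero elements in $C_c^\infty$. The latter have locally bounded
potentials, so their nonlinear densities are integrable. Every response $q_{n,a}(v)$
equals $\log2$ times the spherical integral in (iii). If these integrals are all
nonpositive, then $\PV_\Phi^+=0$. Otherwise long constant paths give $\PV_\Phi^+=\infty$.
This proves the equivalence. The final assertion is Theorem~\ref{thm:main}(iii).
\end{proof}

For scalar sources, the path test remains explicit in the presence of a target weight or
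a nonhomogeneous nonlinearity.

\begin{corollary}\label{cor:scalar}
Assume \eqref{eq:hom} with $m=1$, and consider mean-zero $f\in C_c^\infty(\R^d)$.
\begin{enumerate}
\item Let $\Phi$ be as in Theorem~\ref{thm:hom}, and let $b$ be a bounded Borel function.
Then $|\int b\,\Phi(K*f)|\le C\|f\|_1^p$ holds if and only if
\[
 \mathfrak P:=\sup_{a,\ \pm,\ N\le N'}\left|\sum_{n=N}^{N'}\int_{E_n(a)}b(x)\Phi(\pm K(x-a))\dd x\right|<\infty.
\]
\item Let $\Phi(0)=0$ and $|\Phi(u)-\Phi(w)|\le L\,\Theta(u,w)$. Then \eqref{eq:mazya} holds
if and only if both functions
\[
 J_\pm(t):=\int_1^t\int_{\mathbb S^{d-1}}\Phi(\pm rK(\omega))\dd\sigma_\Lambda(\omega)\,
 \frac{\mathrm dr}{r^{p+1}}
\]
are bounded on $(0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) we follow \cite[Lemma~4.3]{LZ}. Constant paths give
$\mathfrak P\le2^p\PV_{b\Phi}$. For a path of variation $D$,
\[
 \sum_nq_{n,a}(v_n)=\int_0^{D/2}pt^{p-1}
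 \Bigl[\sum_{v_n>t}q_{n,a}(1)+\sum_{v_n<-t}q_{n,a}(-1)\Bigr]\dd t.
\]
The number of maximal intervals in the two index sets has integral $D/2$ in $t$. Hence
$\PV_{b\Phi}\le p\,2^{-p}\mathfrak P$.

For (ii), note that $tJ_\pm'(t)$ is bounded. Put $\beta=Q/p$ and
$g_n(v)=\beta^{-1}|v|^pJ_{\sgn v}(2^{n\beta}|v|)$, with $g_n(0)=0$. Polar coordinates give
$q_{n,a}=g_{n+1}-g_n$. If $\PV_\Phi<\infty$, constant paths bound $J_\pm$ at the points
$2^{n\beta}$, and therefore everywhere. Conversely, if $J_\pm$ are bounded, then
$|g_n'(v)|\lesssim|v|^{p-1}$ uniformly in $n$. Summation by parts gives
$\sum_nq_{n,a}(v_n)=\sum_n[g_n(v_{n-1})-g_n(v_n)]=O(D^p)$. In both cases
Theorem~\ref{thm:main} applies.
\end{proof}

For instance, \eqref{eq:mazya} holds for the Riesz kernel $|x|^{-d/p}$ and
$\Phi(u)=|u|^p\sin\log|u|$, although no nonzero $p$-homogeneous $\Phi$ works for that
kernel.

\section{Sharpness of the kernel conditions}\label{sec:sharp}

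\subsection{Proof of Theorem~\ref{thm:necessity}}

Write $K_z=K(\cdot-z)$. Let $\psi_r$ be the $L^1$-normalized dilate of a fixed smooth
probability density, with support in $\{\rho\le r\}$. H\"older's inequality on shells and
\eqref{S} give
\begin{equation}\label{eq:local}
 \int_{\{\rho<r\}}|K|\lesssim r^{Q/p'},\qquad
 \int_{\{\rho<r\}}|K|^{p-1}\lesssim r^{Q/p},\qquad
 \bigl\||K|*\psi_r\bigr\|_\infty\lesssim r^{-Q/p}.
\end{equation}
For the last bound, note that a ball of radius $r$ meets only $O(1)$ shells outside
$\{\rho<2r\}$. The same bounds hold for $K^*$. Moreover, $K^*\lesssim\rho^{-Q/p}$, and
$K^*(x-z)=K^*(x)$ unless $\rho(x)$ is within $\rho(z)$ of a power of $2$. Summing over these
thin annuli gives
\begin{equation}\label{eq:radial}
 \int_{\{\rho\ge2r\}}\rho^{-Q/p'}\,|K_z^*-K^*|\dd x\lesssim1\qquad(\rho(z)\le r).
\end{equation}
By Lemma~\ref{lem:criteria}, $K^*$ satisfies \eqref{S}, \eqref{H} and \eqref{N}.

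\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)}]
The kernel $\mathbf K=(K,|K|)$ inherits the three conditions from $K$. Both nonlinear
densities are integrable by Theorem~\ref{thm:main}(i). Adding the formulas
\eqref{eq:representation} for $(\mathbf K,\Psi_1)$ and $(K^*,\Psi_2)$ gives that formula for
$\Psi$. The last paragraph of the proof of Theorem~\ref{thm:main}(ii), applied to $\pm\Psi$,
then gives the estimate.
\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
\emph{Step 1: A uniform constant.}
By \eqref{S}, each finite path sum is continuous in the norm $L_\Psi$, so $\PV_\Psi$ is lower
semicontinuous. The split nonlinearities with finite norm $L_\Psi+\PV_\Psi$ therefore form a
Banach space. For fixed $f$, the integral in (i) is a pointwise limit of continuous linear
functionals of $\Psi$, namely the integrals over balls. Two applications of the
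Banach--Steinhaus theorem show that (i) holds with constant $C(L_\Psi+\PV_\Psi)$.

\smallskip
\emph{Step 2: Canceling nonlinearities.}
Let $\Gamma(u_1,u_2)$ be either $\Theta(u_1,u_2)$ or $\Delta(|u_1|,|u_2|)$. Both functions are
$p$-homogeneous and locally Lipschitz, and $\Gamma(v_1u,v_2u)=\Gamma(v_1,v_2)|u|^p$ for scalars
$v_1,v_2$. Put $\chi_R=\min\{1,(2-\rho/R)_+\}$ and
\[
 \Psi=\chi_R(x)\bigl[\Gamma(u_1,u_2)-2^{p/2}\,\Gamma(u_1^*,u_2^*)\bigr],
\]
where $u_j$ and $u_j^*$ are the coordinates corresponding to $\mathbf K*f_j$ and $K^**f_j$.
Then
\[
 q_{n,a}(v)=2^{p/2}\,\Gamma(v_1,v_2)\int_{E_n(0)}\chi_R(a+x)\bigl(|K|^p-(K^*)^p\bigr)\dd x.
\]
On every shell, the last factor has mean zero and $L^1$ norm at most $2A$. Thus the integral is
$O(2^{-n}/R)$ when $2^{-n}\le R$. Of the remaining integrals, only $O(1)$ are nonzero, and these
are bounded. Hence $L_\Psi+\PV_\Psi\lesssim1$, uniformly in $R$. Step~1 gives, for $b=\chi_R$
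and for $b=\chi_R-\chi_r$ with $r<R$,
\begin{equation}\label{eq:transfer}
 \int b\,\Gamma(\mathbf K*f_1,\mathbf K*f_2)
 \le2^{p/2}\int b\,\Gamma(K^**f_1,K^**f_2)+C\|f\|_1^p.
\end{equation}
After enlarging $C$, this holds for all $f\in C_c^\infty(\R^d;\R^2)$. To see this, subtract
$(\int f)\psi_t$ and let $t\to\infty$, using \eqref{eq:local} and the compact support of $b$.

\smallskip
\emph{Step 3: Condition \eqref{H}.}
Take $\Gamma=\Theta$, $f=(\psi_\epsilon,\psi_\epsilon(\cdot-z))$ and $b=\chi_R-\chi_{2\rho(z)}$.
The support of $b$ avoids $0$ and $z$, so all the fields converge in $L^p$ there as
$\epsilon\to0$. Then let $R\to\infty$. By \eqref{eq:radial},
\begin{equation}\label{eq:gotH}
 \int_{\{\rho\ge4\rho(z)\}}\Theta(K,K_z)\dd x\lesssim1\qquad(z\ne0).
\end{equation}
Lemma~\ref{lem:criteria}(i) gives \eqref{H}.

\smallskip
\emph{Step 4: Condition \eqref{N}.}
By translation invariance and monotone convergence, we may take $y=0$ and assume that $\tau$ has
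compact support in $\R^d\setminus\{0\}$. Put
\[
 \zeta_z=\delta_z-\psi_{\rho(z)},\qquad\zeta=\int\zeta_z\dd\tau(z),\qquad
 f=(\psi_\epsilon,\psi_\epsilon*\zeta),
\]
where $\epsilon\le\rho$ on the support of $\tau$. Use \eqref{eq:transfer} with the second choice
of $\Gamma$ and with $b=\chi_R$.

We first bound its right-hand side. Uniformly in $\epsilon$, we have
$K^**\psi_\epsilon\lesssim\rho^{-Q/p}$. Fix $z$ in the support of $\tau$, and put $r=\rho(z)$ and
$D_z=|K^**\psi_\epsilon*\zeta_z|$. On $\{\rho<4r\}$ we have
$D_z(x)\lesssim\rho(x-z)^{-Q/p}+r^{-Q/p}$. The function $\psi_\epsilon*\zeta_z$ has mean zero and
is supported in $\{\rho\le2r\}$. Hence $D_z\lesssim\rho^{-Q/p}$ on $\{\rho\ge4r\}$, and
\eqref{eq:radial} gives $\int_{\{\rho\ge4r\}}\rho^{-Q/p'}D_z\lesssim1$. Since $Q/p$ and $Q/p'$ are
less than $Q$, these bounds imply $\int\tD(\rho^{-Q/p},D_z)\lesssim1$. By \eqref{eq:jensen}, the
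right-hand side of \eqref{eq:transfer} is $O(1)$.

On the left-hand side, keep only the $|K|$ coordinate. Let $\epsilon\to0$ along a sequence for
which the fields converge almost everywhere, and let $R\to\infty$. Fatou's lemma gives
\begin{equation}\label{eq:fatou}
 \int\Delta\bigl(|K|,\bigl||K|*\zeta\bigr|\bigr)\dd x\lesssim1.
\end{equation}
Still with $r=\rho(z)$, define $W_z=|K|*\psi_r$ on $\{\rho<4r\}$ and
$W_z=\bigl||K_z|-|K|*\psi_r\bigr|$ elsewhere. Since $F_{z0}\subset\{\rho<4r\}$, we have
$\one_{F_{z0}}|K_z|\le|K|*\zeta_z+W_z$. Therefore
\[
 \int\one_{F_{z0}}|K_z|\dd\tau(z)\le\bigl||K|*\zeta\bigr|+\int W_z\dd\tau(z).
\]
Finally, $\int\tD(|K|,W_z)\dd x\lesssim1$. On $\{\rho<4r\}$ this follows from \eqref{eq:local}. On
the complement it follows from \eqref{eq:gotH}, convexity, and
\[
 W_z\le|K_z-K|+\int|K_w-K|\,\psi_r(w)\dd w.
\]
Combining this with \eqref{eq:fatou}, \eqref{eq:delta} and \eqref{eq:jensen} proves \eqref{N}.
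\end{proof}

\subsection{Scalar sources and position-independent nonlinearities}

Neither \eqref{H} nor \eqref{N} can be dropped even for the original inequality
\eqref{eq:mazya}. Use isotropic dilations, $m=1$, $\ell=2$, and $\Phi(u)=\Delta(|u_1|,|u_2|)\ge0$.
Suppose that $K$ satisfies \eqref{S} and \eqref{eq:mazya}. Testing with
$\psi_\epsilon+\psi_\epsilon(\cdot-z)-2\psi_{1/\epsilon}$ and applying Fatou's lemma gives
\begin{equation}\label{eq:twoatoms}
 \sup_z\int\Phi(K+K_z)\dd x<\infty.
\end{equation}

\begin{example}
Let $\Sigma\subset\R^d$ be any Borel cone, and put
$K=|x|^{-d/p}(\one_\Sigma,\one_{\R^d\setminus\Sigma})$. All point-mass responses vanish. Let
$|x|>2|z|$. If exactly one of $x$ and $x-z$ lies in $\Sigma$, then $\Phi(K+K_z)$ and
$\Theta(K,K_z)$ are both comparable to $|x|^{-d}$. Otherwise
$\Theta(K,K_z)\lesssim|z|\,|x|^{-d-1}$. By \eqref{eq:twoatoms} and Theorem~\ref{thm:hom},
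inequality \eqref{eq:mazya} holds for this pair if and only if $K$ satisfies the H\"ormander
condition in \eqref{eq:hom}.
\end{example}

\begin{example}
Let $K=(|x|^{-d/p},g)$, where
\[
 g(x)=\frac{\one_{\{|x-e_1|<1/4\}}}{|x-e_1|^{d/p}\log(1/|x-e_1|)}\in L^p(\R^d).
\]
Then \eqref{S} holds. The function $|K|^{p-1}K$ differs from $(|x|^{-d},0)$ by an $L^1$ function,
so \eqref{H} holds as well. Since $\Phi(\pm K)\in L^1$, we have $\PV_\Phi<\infty$. However, near
$e_1$,
\[
 \Phi(K+K_{e_1})\ge\Delta\bigl(|x-e_1|^{-d/p},g\bigr)
 \gtrsim\frac1{|x-e_1|^d\log(1/|x-e_1|)},
\]
which is not integrable. Thus \eqref{eq:twoatoms} fails, and so does \eqref{eq:mazya}. For
nonhomogeneous kernels, critical size and H\"ormander's condition alone therefore do not suffice
for path testing, for any $p>1$.
\end{example}

\end{document}
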